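\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[On homogeneous degenerate para-CR structures]{On homogeneous degenerate para-CR structures:\\ third order ODEs and isotropy weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Merker--Nurowski classification of homogeneous $2$-nondegenerate para-CR structures in dimension five. Such a structure amounts to two third order ODEs on one contact $3$-manifold. In the homogeneous case, two weights of the isotropy algebra force both ODEs to be linear, and the possible pairs are:

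\smallskip\noindent{\bf (i)}\, $u'''=0$, taken twice;

\smallskip\noindent{\bf (ii)}\, $u'''=1$ \,\&\, $u'''=0$;

\smallskip\noindent{\bf (iii)}\, a homogeneous linear equation with constant coefficients, taken twice, whose characteristic roots are not in arithmetic progression.

\smallskip\noindent
A Legendre transformation converts these pairs into the PDE systems of Merker and Nurowski. No Cartan reduction is performed, and no differential invariant is computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{MN}, Merker and Nurowski found all homogeneous five-dimensional para-CR structures that have Levi form of rank $1$ and are $2$-nondegenerate; \emph{cf.} also \cite{MN3}. Their list is the para-CR counterpart of the one obtained by Fels--Kaup \cite{FK} for hypersurfaces in $\mathbb C^3$. We aim here at a short proof of their theorem, in which every computation can be followed by hand.

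The original proof uses Cartan's method of equivalence. It builds a coframe on a $9$-dimensional bundle, computes three relative invariants, closes the resulting differential system, normalizes further along two branches, and solves the equations $\der^2=0$ for $15$ and for $12$ unknown constants. The proof of Fels--Kaup in the CR case goes through the possible semisimple parts of the symmetry algebra. None of these steps is needed below.

We first recall the objects. Everything is real, $\mathcal C^\infty$ and local. Consider a system
\begin{equation}\label{pde}
z_y=F(x,y,z,z_x)\quad\&\quad z_{xxx}=H(x,y,z,z_x,z_{xx}),
\end{equation}
and write $p=z_x$, $r=z_{xx}$. On $M\ni(x,y,z,p,r)$ put
\[
D=\partial_x+p\,\partial_z+r\,\partial_p+H\partial_r,\qquad
\Delta=\partial_y+F\partial_z+DF\,\partial_p+D^2F\,\partial_r .
\]
We assume $F_{pp}\neq0$ and $D^3F=\Delta H$. As $[D,\Delta]=(D^3F-\Delta H)\,\partial_r$, the second condition says that the first of the two plane fields
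\[
E=\spn{D,\Delta},\qquad V=\spn{\partial_p,\partial_r}
\]
is integrable. The ordered pair $(E,V)$ is the \emph{$2$-nondegenerate PDE five variables para-CR structure} of \eqref{pde}. Its \emph{equivalences} are the diffeomorphisms respecting both $E$ and $V$, that is, the point transformations of \eqref{pde}; see \cite{HN,MN}. The structure is \emph{homogeneous} at a base point $m$ if its infinitesimal symmetries span $T_mM$. We do not assume that they form a finite-dimensional space.

The first step removes the integrability condition from the problem.

\begin{theorem}\label{pairs}
Near any point of $M$ there are coordinates $(t,u,v,w_1,w_2)$, with $w_1\neq w_2$, in which
\[
E=\spn{D_1,\partial_{w_2}},\qquad V=\spn{D_2,\partial_{w_1}},\qquad
D_i=\partial_t+v\,\partial_u+w_i\,\partial_v+H_i(t,u,v,w_i)\,\partial_{w_i}.
\]
The equivalences and the infinitesimal symmetries of $(E,V)$ are exactly the prolongations of the contact equivalences and of the infinitesimal contact symmetries of the ordered pair of ODEs
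\[
u'''=H_1(t,u,u',u'')\quad\&\quad u'''=H_2(t,u,u',u'').
\]
\end{theorem}

Each of these ODEs consists of two line fields on a $4$-manifold. The isotropy algebra acts on the two lines by weights $\nu$ and $\xi$, and homogeneity of $M$ gives $\nu\neq0$. The study then has two branches. If neither $\xi$ nor $\xi+3\nu$ is zero, the solution space is conformally flat and the ODE is $u'''=0$. Otherwise the symmetry algebra has dimension $5$, its weights reveal an Abelian ideal, and the ODE is linear. A remark on three lines in a plane then determines the other ODE. The outcome is the main theorem of \cite{MN}.

\begin{theorem}\label{main}
Every homogeneous $2$-nondegenerate PDE five variables para-CR structure is locally equivalent to exactly one of the following systems, considered at points where $z_{xx}\ne0$. All of them are homogeneous.

\smallskip\noindent{\bf (i)}\, $z_y=\frac14(z_x)^2\quad\&\quad z_{xxx}=0$.

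\smallskip\noindent{\bf (ii)}\, $z_y=\frac14(z_x)^2\quad\&\quad z_{xxx}=(z_{xx})^3$.

\smallskip\noindent{\bf (iiia)}\, $z_y=F_b(z_x)\quad\&\quad z_{xxx}=(2-b)\frac{(z_{xx})^2}{z_x}$, with $z_x>0$ and $b\in[1,2)$, where
\[
F_b(p)=\tfrac14p^b\quad\text{for }1<b<2,\qquad F_1(p)=\tfrac14\,p\log p .
\]

\noindent{\bf (iiib)}\, $z_y=f(z_x)\quad\&\quad z_{xxx}=h(z_x)(z_{xx})^2$, with $b>0$, where $f=f(p)$ and $h=h(p)$ are given by
\[
(p^2+f^2)\exp\Big(2b\arctan\frac{bp-f}{p+bf}\Big)=1+b^2,\qquad
h=\frac{(b^2-3)p-4bf}{(f-bp)^2}.
\]
\end{theorem}

One entry needs a comment. In \cite{MN}, case (iiia) is printed with $\frac14p^b$ for $b=1$ as well, which violates $F_{pp}\neq0$. The class belonging to $b=1$ does exist, and $F_1$ represents it. Note that $F_1$ is the limit as $b\to1$ of $\frac{p^b-p}{4(b-1)}$, a function obtained from $\frac14p^b$ by a linear change of $(x,y)$.

Several ideas below have earlier sources. Sykes--Zelenko \cite{SZ} describe a $2$-nondegenerate CR manifold through pairs of Lagrangian subspaces on its Levi leaf space. In dimension five these data do not determine the structure, and the two ODEs of Theorem~\ref{pairs} supply what is missing. Third order ODEs were related to the present structures in \cite{MN2}. The cones on the solution space of such an ODE go back to W\"unschmann and Chern \cite{Ch}; see Holland--Sparling \cite{HS}. Cartan's method shows that a third order ODE with at least five contact symmetries is linear with constant coefficients \cite{GN}. We do not use this result, but prove directly the case we need. Playing isotropy against curvature is a standard device, \emph{cf.} \cite{KT}. The role of a $3$-dimensional Abelian ideal and of characteristic roots was recognized in \cite{FK}.

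Besides the theorems of Frobenius, Darboux and Lie, we quote only the classical criterion for conformal flatness in dimension three, stated in Subsection~\ref{flatcase}. Section~\ref{prelim} proves Theorem~\ref{pairs} and rewrites the models. Sections~\ref{weights} and~\ref{reduction} show that the list is complete, and Section~\ref{algebras} that it has no repetition. Section~\ref{surfaces} is a comment.

\section{Preliminaries}\label{prelim}

\subsection{The Levi leaf space and its two ODEs}
We shall twice use the following fact. If $\pi$ is a submersion and $U$ is tangent to its fibres, then for any vector field $W$ the derivative of $\pi_*W$ along $U$ is $\pi_*[U,W]$.

\begin{proof}[Proof of Theorem~\ref{pairs}]
Put $L=\partial_r$ and
\[
K=\Delta-F_pD=\partial_y-F_p\,\partial_x+(F-pF_p)\,\partial_z+(F_x+pF_z)\,\partial_p+(D^2F-F_pH)\,\partial_r .
\]
Only the last coefficient depends on $r$. We have $E=\spn{D,K}$, $V=\spn{\partial_p,L}$, and
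\begin{equation}\label{brackets}
\begin{aligned}
&[K,D]\in\spn{D},&&[L,D]\equiv\partial_p \bmod L,&&[L,K]\in\spn{L},\\
&[L,\partial_p]=0,&&[K,\partial_p]\equiv F_{pp}D \bmod V,&&[\partial_p,D]\equiv\partial_z \bmod V.
\end{aligned}
\end{equation}
Only the last bracket leaves $E+V$. So $\spn{K,L}$ is the Cauchy characteristic distribution of $E+V$, and its leaf space $J$ is a contact $3$-manifold. Let $\pi\colon M\to J$ be the projection.

Each point of $M$ gives two distinct lines $\ell_1=\pi_*E$ and $\ell_2=\pi_*V$ in a contact plane of $J$. By \eqref{brackets}, $\ell_1$ is constant along $K$ and has nonzero derivative along $L$. Likewise $\ell_2$ is constant along $L$ and has nonzero derivative along $K$. Hence $(\pi,\ell_1,\ell_2)$ identifies $M$ with an open set of pairs of lines in contact planes.

Take coordinates on $J$ with contact form $\der u-v\,\der t$. The contact transformation
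\begin{equation}\label{shear}
(t,u,v)\longmapsto\big(t+\lambda v,\;u+\tfrac12\lambda v^2,\;v\big),
\end{equation}
with small $\lambda\ne0$, ensures that neither line is the \emph{vertical} line $\spn{\partial_v}$. Write $\ell_i=\spn{\partial_t+v\partial_u+w_i\partial_v}$. Then $(t,u,v,w_1,w_2)$ are coordinates, $\spn K=\spn{\partial_{w_2}}$ and $\spn L=\spn{\partial_{w_1}}$. So $E$ and $V$ have the stated form for some functions $H_1,H_2$ on $M$. Their integrability means $\partial_{w_2}H_1=\partial_{w_1}H_2=0$.

Since $J,\ell_1,\ell_2$ are intrinsic, every equivalence is the prolongation of a contact transformation. Such a prolongation respects $E$ and $V$ exactly when it respects $\spn{D_1}$ and $\spn{D_2}$. The same applies to flows.
\end{proof}

From now on we denote a structure by the pair $(H_1,H_2)$. For later use, note that \eqref{shear} acts on slopes by $w\mapsto w/(1+\lambda w)$. It therefore preserves the equation $u'''=0$, which says that $w$ is constant along solutions.

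\subsection{The models and their ODEs}
Let $\sigma$ be the triple of roots of a real cubic. Let $u'''=\Lambda_\sigma(u,u',u'')$ be the homogeneous linear equation with constant coefficients whose characteristic roots are $\sigma$, and let $S_\sigma$ be its solution space. Define
\[
M_\sigma=(\Lambda_\sigma,\Lambda_\sigma),\qquad M_*=(1,0).
\]
With $c\in\R$ and $\lambda\ne0$, these pairs have the automorphisms
\begin{equation}\label{auts}
\begin{aligned}
M_\sigma:&\quad (t,u)\mapsto\big(t+c,\ \lambda u+\phi(t)\big),&&\phi\in S_\sigma,\\
M_*:&\quad (t,u)\mapsto\big(\lambda t+c,\ \lambda^3u+\phi(t)\big),&&\phi\in\spn{1,t,t^2}.
\end{aligned}
\end{equation}
Both groups are transitive on $\{w_1\neq w_2\}$. So the pairs are homogeneous, and the choice of base point is immaterial.

\begin{proposition}\label{legendre}
Let $F=F(p)$ with $F''\neq0$, put $G=F'''/F''$, and let $\delta\in\R$. On $\{z_{xx}\ne0\}$, the system
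\begin{equation}\label{tube}
z_y=F(z_x)\quad\&\quad z_{xxx}=-G(z_x)(z_{xx})^2+\delta\,(z_{xx})^3
\end{equation}
is integrable, and its ODEs are $u'''=G(t)u''+\delta$ and $u'''=G(t)u''$.
\end{proposition}

\begin{proof}
Take the coordinates
\[
t=p,\quad u=z-xp-yF,\quad v=-x-yF',\quad w_2=-yF'',\quad w_1=w_2-1/r .
\]
Here $K=\partial_y-F'\partial_x+(F-pF')\partial_z+F''r^2\partial_r$ annihilates $t,u,v,w_1$, and $L$ annihilates $t,u,v,w_2$. Moreover
\[
\tfrac1rD(t,u,v,w_1)=(1,v,w_1,Gw_1+\delta),\qquad
\partial_p(t,u,v,w_2)=(1,v,w_2,Gw_2).
\]
So $E$ and $V$ are as in Theorem~\ref{pairs}, with the stated $H_1,H_2$. In particular $E$ is integrable.
\end{proof}

\begin{corollary}\label{dictionary}
The systems \emph{(i)}, \emph{(ii)}, \emph{(iiia)}, \emph{(iiib)} are equivalent respectively to
\[
M_{\{0,0,0\}},\qquad M_*,\qquad M_{\{0,1,b\}},\qquad M_{\{0,\,b+i,\,b-i\}},
\]
and so are homogeneous. Every $M_\sigma$ is equivalent to one of them.
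\end{corollary}

\begin{proof}
Systems (i) and (ii) are \eqref{tube} with $G=0$ and $\delta=0,1$. When $\delta=0$, both ODEs have the solution space $\spn{1,t,F(t)}$.

System (iiia) is \eqref{tube} with $G=(b-2)/p$ and $\delta=0$. The substitution $t=e^\tau$ turns the solution space into $\spn{1,e^\tau,e^{b\tau}}$, or into $\spn{1,e^\tau,\tau e^\tau}$ if $b=1$.

In (iiib) put $\tau=-\arctan\frac{bp-f}{p+bf}$, which is the argument of $(1-ib)(p+if)$ modulo $\pi$. The implicit equation then gives $p+if=\pm(1+ib)e^{(b+i)\tau}$. With a dot for $\der/\der\tau$, we get $\dot p=bp-f$, which is nonzero where $h$ is defined, and $\dot f=p+bf$. Hence
\[
f''=\frac{\dot p\ddot f-\ddot p\dot f}{\dot p^3}=\frac{(1+b^2)^2e^{2b\tau}}{\dot p^3},\qquad
-\frac{f'''}{f''}=\frac{3\ddot p-2b\dot p}{\dot p^2}=\frac{b\dot p-3\dot f}{\dot p^2}=h .
\]
So (iiib) is \eqref{tube} with $\delta=0$, and its solution space is $\spn{1,e^{b\tau}\cos\tau,e^{b\tau}\sin\tau}$.

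Finally, the substitutions $t\mapsto\lambda t$ and $u\mapsto e^{\mu t}u$ move $\sigma$ by an arbitrary real affine map. This brings $\sigma$ to $\{0,0,0\}$, to $\{0,1,b\}$ with $1\le b\le2$, or to $\{0,b+i,b-i\}$ with $b\geq0$. The two cases not in the list, $\{0,1,2\}$ and $\{0,i,-i\}$, are equivalent to (i). Indeed $\spn{1,t,t^2}$ equals $\spn{1,e^\tau,e^{2\tau}}$ for $t=e^\tau$, and equals $(1+t^2)\spn{1,\cos\tau,\sin\tau}$ for $t=\tan\frac\tau2$.
\end{proof}

Since $z_{xx}=1/(w_2-w_1)$, the maps \eqref{auts} with $\lambda<0$ reverse the sign of $z_{xx}$. Thus the sign $\epsilon=\pm1$ that accompanies the reduction in \cite{MN} does not distinguish structures. It does not appear in the final list there either.

\section{Homogeneous case; two basic weights}\label{weights}

Fix a homogeneous pair, and let $\g$ be the Lie algebra of germs at $m$ of all its infinitesimal symmetries. Flows of symmetries carry $m$ to every nearby point, so an invariant property that holds at $m$ holds near $m$. This is what ``by homogeneity'' will mean.

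Choose one of the two ODEs and drop its index. It is defined on $P\ni(t,u,v,w)$, near the image $o$ of $m$, and consists of the line fields spanned by
\[
R=\partial_w,\qquad D_H=\partial_t+v\,\partial_u+w\,\partial_v+H\partial_w .
\]
These generate the flag $T^2=\spn{R,D_H}\subset T^3=\spn{R,D_H,\partial_v}\subset TP$, and $\spn R$ is the Cauchy characteristic of $T^3$. Hence any diffeomorphism matching the line fields of two ODEs is a prolonged contact transformation.

The algebra $\g$ acts transitively on $P$ near $o$. Let $\kk\subset\g^2\subset\g^3$ consist of the elements whose values at $o$ lie in $0$, $T^2$, $T^3$ respectively. Choose $N,X\in\g$ with values $R,D_H$ at $o$, and put
\[
Y=[X,N],\qquad Z=[X,Y].
\]
Suppose that $A,B\in\g$ have the same values at $o$ as sections $\tilde A,\tilde B$ of an invariant distribution $T$. Expanding $[A-\tilde A,B-\tilde B]_o=0$ gives $[A,B]_o\equiv-[\tilde A,\tilde B]_o \bmod T_o$. Taking $T=T^2$ and $T=T^3$, we obtain
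\begin{equation}\label{flag}
\g^2=\kk\oplus\spn{N,X},\qquad \g^3=\g^2\oplus\spn Y,\qquad \g=\g^3\oplus\spn Z,\qquad [N,Y]\in\g^3 .
\end{equation}
As $\kk$ preserves both lines at $o$, there are linear forms $\nu,\xi$ on $\kk$, the \emph{weights}, such that for $k\in\kk$
\begin{equation}\label{diag}
\begin{aligned}
{}[k,N]&\equiv\nu(k)N \bmod\kk,&\qquad [k,Y]&\equiv(\nu+\xi)(k)\,Y\bmod\g^2,\\
[k,X]&\equiv\xi(k)X \bmod\kk,& [k,Z]&\equiv(\nu+2\xi)(k)\,Z\bmod\g^3 .
\end{aligned}
\end{equation}
The right column follows from the left one by the Jacobi identity.

\begin{lemma}\label{nu}
For each of the two ODEs, $\nu\neq0$.
\end{lemma}

\begin{proof}
The symmetries fixing $\pi(m)$ act on the projective line of contact directions there by fields $(a_0+a_1w+a_2w^2)\partial_w$. By transitivity on $M$, their values at the two points $\ell_1,\ell_2$ can be prescribed independently. So one such field $A\ne0$ vanishes at $o$, and another one $B$ does not. The zero of $A$ at $o$ is at most double, hence $A$ or $[B,A]$ has a simple zero there. It comes from an element of $\kk$ with $\nu\ne0$.
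\end{proof}

\begin{lemma}\label{threelines}
If $H_2=\Lambda_\sigma$, then either $H_1=\Lambda_\sigma$, or $\xi=\nu$ for the first ODE.
\end{lemma}

\begin{proof}
The condition that a contact vector field preserve $u'''=\Lambda_\sigma$ is polynomial in $w$. It holds for the elements of $\g$ near $w=w_2$, hence for all $w$. So on the space $P$ of the first ODE, $\g$ preserves the three line fields $\spn R$, $\spn{D_{H_1}}$, $\spn{D_{\Lambda_\sigma}}$, all contained in $T^2$. If the last two agree at $o$, they agree near $o$ by homogeneity. Otherwise $\kk$ preserves three distinct lines of the plane $T^2_o$, and so acts on it by scalars.
\end{proof}

\section{Reduction to linear equations: homogeneous models}\label{reduction}

\subsection{The case $\xi\neq0$ and the flat equation}\label{flatcase}
We use the following classical theorem; see \cite[\S28]{Ei} and \cite{GHHM}. Here $\times$ is the cross product of the metric, for a local orientation.

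\begin{theorem}[Cotton, Weyl, Schouten]\label{cotton}
The Cotton tensor $\mathsf C$ of a $3$-dimensional Lorentzian metric $g$, viewed as a covariant $3$-tensor, depends only on the conformal class of $g$. It has the form $\mathsf C(a,b,c)=\mathsf B(a,b\times c)$, with $\mathsf B$ symmetric and trace-free. It vanishes identically if and only if $g$ is locally conformally flat.
\end{theorem}

Let $\varpi\colon P\to S$ be the projection onto the space of solutions, that is, of integral curves of $D_H$. Along the fibre over $s\in S$, the vector $\varpi_*R$ and its two derivatives $\varpi_*[D_H,R]$ and $\varpi_*[D_H,[D_H,R]]$ are independent. So $\spn{\varpi_*R}$ traces a curve $\Gamma_s\subset\mathbb PT_sS$ without inflection points, and this embeds $P$ into $\mathbb PTS$.

The field of curves $\Gamma_s$ determines the ODE up to contact equivalence. Indeed $\spn{D_H}$ is tangent to the fibres, $T^2$ is the preimage of the tautological line, $T^3=[T^2,T^2]$, and $\spn R$ is the characteristic of $T^3$.

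For $u'''=\Lambda_\sigma$ we have $S=S_\sigma$. Let $\phi_0\in S_\sigma$ be defined by $\phi_0(0)=\phi_0'(0)=0$ and $\phi_0''(0)=1$. Varying $w$ at $t=t_0$ adds to a solution a multiple of $\phi_0(t-t_0)$, so that
\begin{equation}\label{orbit}
\Gamma_s=\big\{\spn{\phi_0(t-t_0)}\big\}_{t_0}\quad\text{for every }s.
\end{equation}
In particular, the curves of $u'''=0$ consist of null directions of a flat Lorentzian metric, the discriminant of quadratic polynomials.

\begin{proposition}\label{flat}
If $\xi\neq0$, then every $\Gamma_s$ is an arc of a nondegenerate conic. If in addition $\xi+3\nu\neq0$, then the ODE is contact equivalent to $u'''=0$.
\end{proposition}

\begin{proof}
Let $s=\varpi(o)$. The space $T_sS=\g/(\kk+\R X)$ has the basis $N,Y,Z$, in which $\spn N$ is the point $o$ of $\Gamma_s$ and $\spn{N,Y}$ is the tangent line there. By \eqref{diag}, $\kk$ acts triangularly, with diagonal $\nu$, $\nu+\xi$, $\nu+2\xi$.

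Take $k\in\kk$ with $\xi(k)\neq0$. Its eigenvalues are distinct; let $e_0,e_1,e_2$ be corresponding eigenvectors. In the affine chart $e_0+y_1e_1+y_2e_2$, the curve $\Gamma_s$ is a graph $y_2=\psi(y_1)$, and it is tangent to the field $y_1\partial_{y_1}+2y_2\partial_{y_2}$ induced by $k$ up to a factor. Thus $y_1\psi'=2\psi$, so $\psi=cy_1^2$, and $c\ne0$ because there is no inflection. By homogeneity, all the curves are arcs of nondegenerate conics. A conic depends smoothly on five of its points, so these conics are the null cones of a smooth $\g$-invariant conformal class $[g]$ on $S$.

The Cotton tensor of this class is $\g$-invariant. At $s$ this gives
\[
(3\nu+\xi)(k)\;\mathsf C(N,N,Y)=0\qquad(k\in\kk).
\]
Assume $\xi+3\nu\ne0$, so that $\mathsf C(N,N,Y)=0$. Since $N$ is null and $\spn{N,Y}=N^\perp$, the vector $N\times Y$ is a nonzero multiple of $N$. Hence $\mathsf B(N,N)=0$. By homogeneity, $\mathsf B$ vanishes on an arc of the null cone at every point of $S$. It is therefore proportional to $g$, and being trace-free it is zero.

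By Theorem~\ref{cotton}, $[g]$ is flat. As the Lorentz group is transitive on null directions, our field of curves is locally isomorphic to that of $u'''=0$.
\end{proof}

\subsection{The case $\xi=\alpha\nu$ and linear equations}

\begin{proposition}\label{rigid}
Suppose that one of the two ODEs has $\xi=\alpha\nu$ with $\alpha\in\{0,1,-3\}$. Then $\dim\g=5$. In suitable contact coordinates this ODE is $u'''=\Lambda_\sigma$, and the other one is $u'''=\Lambda_\sigma+\delta$ with $\delta$ constant. If $\alpha\neq0$, then $\Lambda_\sigma=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the dimension.} By Lemma~\ref{nu}, the kernel $\ii\subset\kk$ of $\nu$ has codimension $5$ in $\g$. Let $k\in\ii$. By \eqref{diag}, $k'=[k,X]$ and $k''=[k,N]$ lie in $\kk$, and $\ad k$ maps $\g$ into $\g^3$ and $\g^3$ into $\g^2$. The Jacobi identity gives successively
\[
\begin{aligned}
{}[k,Y]&=[k',N]+[X,k'']&&\equiv\nu(k')N-\xi(k'')X&&\bmod\kk,\\
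[k,Z]&=[k',Y]+[X,[k,Y]]&&\equiv(2\nu+\xi)(k')\,Y&&\bmod\g^2,\\
[k,[N,Y]]&=[k'',Y]+[N,[k,Y]]&&\equiv(\nu+2\xi)(k'')\,Y&&\bmod\g^2,\\
[k,[X,Z]]&=[k',Z]+[X,[k,Z]]&&\equiv3(\nu+\xi)(k')\,Z&&\bmod\g^3 .
\end{aligned}
\]
In the last two lines the left sides lie in $\g^2$ and in $\g^3$, by \eqref{flag}. So $(1+2\alpha)\nu(k'')=(1+\alpha)\nu(k')=0$, that is, $k',k''\in\ii$.

Thus $\ii$ is stable under brackets with $N$ and $X$, hence with the whole frame $N,X,Y,Z$ of $P$. Its elements therefore vanish to infinite order at $o$, and so do the corresponding fields on $J$ and on $M$ at the base points. By comparing codimensions, $\ii$ is the isotropy algebra of $m$. So a symmetry that vanishes at $m$ has zero derivative there. By homogeneity the same holds at each nearby point $m'$.

Let $A_1,\dots,A_5$ be symmetries forming a frame of $M$, and let $A=\sum c_jA_j$ be any symmetry. Applying the last statement to $A-\sum c_j(m')A_j$ gives $\der c_j=0$ at $m'$. So the functions $c_j$ are constant, and $\dim\g=5$.

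\smallskip
\emph{Step 2: an Abelian ideal.} Now $\kk=\R k_0$ with $\nu(k_0)=1$. Adding a multiple of $k_0$ to $N$, we arrange $[k_0,N]=N$. If $\alpha\ne0$, we arrange $[k_0,X]=\alpha X$ in the same way. If $\alpha=0$, this holds already: $[k_0,X]$ is a multiple of $k_0$, and $k_0\notin[\g,\g]$ because $\ad k_0$ has trace $3$. The eigenvalues of $\ad k_0$ on the basis, and those it must have on the remaining brackets, are then:
\[
\begin{array}{c|ccccc|cccc}
\alpha&k_0&N&X&Y&Z&[N,Y]&[N,Z]&[Y,Z]&[X,Z]\\ \hline
0&0&1&0&1&1&2&2&2&1\\
1&0&1&1&2&3&3&4&5&4\\
-3&0&1&-3&-2&-5&-1&-4&-7&-8
\end{array}
\]
A bracket vanishes when its eigenvalue does not occur on the basis. For $\alpha=1$ we also have $[N,Y]\in\R Z\cap\g^3=0$. Hence $\ab=\spn{N,Y,Z}$ is an Abelian ideal, and $[X,Z]=0$ if $\alpha\neq0$.

\smallskip
\emph{Step 3: the two ODEs.} Let $\sigma$ be the spectrum of $\ad X$ on $\ab$; it is $\{0,0,0\}$ if $\alpha\ne0$. The assignment
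\[
X\mapsto\partial_t,\qquad N\mapsto\phi_0\,\partial_u,\qquad Y\mapsto\phi_0'\,\partial_u,\qquad Z\mapsto\phi_0''\,\partial_u
\]
is an isomorphism of $\R X\ltimes\ab$ onto an algebra of symmetries of $u'''=\Lambda_\sigma$. Both algebras act simply transitively, one near $o\in P$ and the other near the zero jet. By Lie's theorem, a local diffeomorphism sending $o$ to the zero jet intertwines the two actions. In both spaces the two line fields are invariant, and are spanned at the base point by $X$ and by $N$. So the diffeomorphism matches them, and our ODE becomes $u'''=\Lambda_\sigma$.

On $J$, the ideal $\ab$ spans the plane field $\{\der t=0\}$. This plane field is therefore $\g$-invariant, and so is its intersection with the contact plane, the vertical line. The symmetries fixing $\pi(m)$ move both $\ell_1$ and $\ell_2$, so neither line is vertical. The other ODE can thus be written $u'''=\Lambda_\sigma+\delta(t,u,v,w)$. The prolongations of $\partial_t$ and of $\phi\,\partial_u$, for $\phi\in S_\sigma$, annihilate the function $u'''-\Lambda_\sigma$ and are transitive on $2$-jets. As they preserve this ODE, $\delta$ is constant.
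\end{proof}

\subsection{All homogeneous models}

\begin{theorem}\label{complete}
Every homogeneous pair is equivalent to some $M_\sigma$ or to $M_*$.
\end{theorem}

\begin{proof}
Consider the second ODE. If $\xi=0$ or $\xi=-3\nu$, apply Proposition~\ref{rigid}. Otherwise apply Proposition~\ref{flat}, followed by \eqref{shear} if $\ell_1$ has become vertical. In both cases we reach $H_2=\Lambda_\sigma$.

By Lemma~\ref{threelines}, either the pair is $M_\sigma$, or the first ODE has $\xi=\nu$. In the latter case, Proposition~\ref{rigid} applied to the first ODE brings the pair to the form $(0,\delta)$. For $\delta=0$ this is $M_{\{0,0,0\}}$. For $\delta\ne0$, the substitution $u\mapsto t^3/6-u/\delta$ turns it into $M_*$.
\end{proof}

Together with Corollary~\ref{dictionary}, this proves all of Theorem~\ref{main} except the inequivalence of the models.

\section{Lie Symmetry Algebras}\label{algebras}

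\begin{corollary}\label{distinct}
The symmetry algebra of model \emph{(i)} has dimension greater than $5$. Those of the other models are
\[
\begin{aligned}
\text{\emph{(ii)}}:&\quad\spn{\partial_t,\ t\partial_t+3u\partial_u}\ltimes\spn{1,t,t^2}\,\partial_u,&&\text{with }\xi=\nu,\\
\text{\emph{(iiia)}, \emph{(iiib)}}:&\quad\spn{\partial_t,\ u\partial_u}\ltimes S_\sigma\,\partial_u,&&\text{with }\xi=0,
\end{aligned}
\]
where the weights are those of the first ODE. No two models of Theorem~\ref{main} are equivalent.
\end{corollary}

\begin{proof}
Model (i) has the symmetries $\partial_t$, $t\partial_t$, $u\partial_u$, $\partial_u$, $t\partial_u$, $t^2\partial_u$. For (ii), Lemma~\ref{threelines} gives $\xi=\nu$.

For (iiia) and (iiib), suppose that $\xi\neq0$. By Proposition~\ref{flat}, the curve \eqref{orbit} lies on a nondegenerate conic. This curve is an orbit of the one-parameter group generated by $\der/\der t$ on $S_\sigma$, so the group preserves the conic. Hence $\der/\der t$ belongs to $\R\oplus\mathfrak{so}(2,1)$, and one of its eigenvalues is the mean of the other two. This is false for $\{0,1,b\}$ with $1\le b<2$, and for $\{0,b+i,b-i\}$ with $b>0$. So $\xi=0$.

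In the non-flat cases, Proposition~\ref{rigid} now gives $\dim\g=5$, so that $\g$ is the Lie algebra of the group \eqref{auts}. The dimension and the weights separate (i), (ii) and (iii) from one another.

Within (iii), we have $[\g,\g]=S_\sigma\,\partial_u$, and $\g$ acts on this ideal by the operators $\lambda\,\der/\der t+\mu$. So $\g$ determines $\sigma$ up to a real affine map. Such a map preserves whether $\sigma$ is real, and it preserves $b$. Indeed, in (iiia) the number $b-1$ is the ratio of the smaller gap between consecutive roots to the larger one. In (iiib) the number $b$ is $|\operatorname{Re}\zeta/\operatorname{Im}\zeta|$, where $\zeta$ is the difference between a non-real root and the real root.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Link with Homogeneous Parabolic Surfaces}\label{surfaces}

The pairs of ODEs also explain why every model is a tube. A point of $M$ is a solution $u_1$ of the first ODE, a solution $u_2$ of the second one, and a double zero $t_0$ of $u_1-u_2$. When the ODEs are linear, this says that $u_1-u_2$ belongs to a fixed surface in an affine $3$-space.

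For $M_\sigma$ the surface is the cone $\{\rho\,\phi_0(t-t_0)\}$, with parameters $\rho$ and $t_0$. For $M_*$ it is
\[
\big\{\tfrac16(t-t_0)^3+\rho\,(t-t_0)^2\big\},
\]
the tangent surface of a twisted cubic. In the numbering of Fels--Kaup \cite{FK}, model (i) gives the light cone (1) and model (ii) gives the surface (3). Model (iiib) gives (2a) with $\omega=b$. Model (iiia) gives (2c) with $\theta=b/(b-1)$ when $b>1$, and (2b) when $b=1$.

\end{document}
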